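# A Kemperman theorem for products of codes and for field extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all tuples of linear codes that attain equality in Kneser's inequality for coordinatewise products, over any field and for any number of factors. They are exactly the iterated amalgams of three elementary kinds of tuple. This removes the minimum-distance hypothesis from Mirandola and Zémor's classification of Product-MDS pairs and answers their question about an analogue of Kemperman's theorem. We also settle their second question, the classification of Product-MDS $t$-tuples of distance $t$. Finally, we classify the critical pairs of subspaces in every finite separable field extension, a problem raised by Bachoc, Serra and Zémor.

## 1. Introduction

Let $K$ be any field. A *code* is a subspace of $K^E$, where $|E|=n\ge1$. **All codes are assumed to have full support.** We write $C|_A$ for the projection of $C$ on $A\subseteq E$ and $d(C)$ for its minimum distance. A code is *indecomposable* if it is not $C|_A\oplus C|_B$ for a partition of $E$ into nonempty sets $A,B$.

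For a tuple $(C_1,\dots,C_t)$ of codes in $K^E$, put $k_i=\dim C_i$. Let $P=C_1\cdots C_t$ be the span of the coordinatewise products.

Given nonzero, pairwise non-proportional *evaluation points* $(\xi_e,\eta_e)\in K^2$, let $\mathrm{RS}_k$ be the code obtained by evaluating binary forms of degree $k-1$. A *Reed–Solomon code* is a code $g\,\mathrm{RS}_k$ with $g\in(K^\times)^E$ and $k\le n$. These codes are MDS. Their products and nonzero duals are Reed–Solomon codes with the same evaluation points.

### 1.1 Previous results

Randriambololona's Product Singleton Bound [R] states that
$$d(P)\le\max\Big\{t-1,\ n-\sum k_i+t\Big\}.\tag{1}$$
Mirandola and Zémor [MZ] proved a Kneser theorem for codes, which gives
$$\dim P\ge\sum k_i-t+1\qquad\text{if $P$ is indecomposable.}\tag{2}$$
In tensor language, (2) is the splitting theorem of Lovitz and Petrov [LP]. Call a tuple **critical** if $P$ is indecomposable and equality holds in (2).

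The main theorem of [MZ] classifies equality in (1) for $t=2$ and $d(P)\ge2$. Its indecomposable case concerns the critical pairs *whose product is MDS*. The authors note that their method also handles $t>2$ when $d(P)>t$ and all $k_i\ge 2$. They leave two problems open:

1. Classify critical pairs without an MDS hypothesis, in analogy with Kemperman's structure theorem [K].
2. Classify equality in (1) when $d(P)=t\ge3$.

Later work on such equality cases is partial. Ballico [B] classified circuits of at most five product tensors. H. Li and Liu [LL] characterised, by a Hilbert-function condition, the case where all the codes are equal and $P$ has codimension one. In a different direction, Y. Li and Yuan [LY] treat long MDS codes with $\dim C^2=2\dim C$.

For separable field extensions, the analogue of (2) is due to Hou, Leung and Xiang [HLX]. Bachoc, Serra and Zémor [BSZ] determined the critical pairs in prime-degree extensions of finite fields. The general classification is posed there as an open problem; see also [NPSZ, §6], where further examples are constructed.

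### 1.2 New results

Call a tuple **elementary** if it has one of the following types.

* **(I)** All the $C_i$ are indecomposable, and at most one has dimension greater than $1$.
* **(II)** Exactly two codes $C_a,C_b$ have dimension greater than $1$, the code $C_a$ is indecomposable, and $C_b=g\,C_a^\perp$ for some $g\in(K^\times)^E$.
* **(III)** The $C_i$ are Reed–Solomon codes with common evaluation points, at least two have dimension greater than $1$, and $\sum(k_i-1)\le n-2$.

Let $E=A\sqcup B$ with $|A|,|B|\ge2$. The **amalgam** of $C'\subseteq K^{A\sqcup\{*\}}$ and $C''\subseteq K^{B\sqcup\{*\}}$ is
$$\{(a,b)\in K^A\times K^B:\ (a,\lambda)\in C'\text{ and }(b,\lambda)\in C''\text{ for some }\lambda\in K\}.$$
This is the 2-sum of matroid theory. Two $t$-tuples are amalgamated factor by factor, with the same $A$ and $B$. Amalgamation was already noticed in [MZ] as a source of examples.

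**Theorem A.** *A tuple of codes is critical if and only if it is elementary or is an amalgam of two critical tuples. Thus the critical tuples are exactly the iterated amalgams of elementary tuples.*

We prove a more precise, canonical form of this decomposition in Theorem D (§4). The next theorem settles the second problem. For $t=2$ it is the main theorem of [MZ].

**Theorem B.** *Let $d\ge t\ge2$. A tuple satisfies $d(P)=d=n-\sum k_i+t$ if and only if there is a partition $E=E_1\sqcup\dots\sqcup E_h$, with $h=1$ when $d>t$, such that:*

1. *$C_i=\bigoplus_j C_i|_{E_j}$ for all $i$;*
2. *$|E_j|=\sum_i\dim C_i|_{E_j}+d-t$ for all $j$;*
3. *on each $E_j$ the tuple is of type (I) with all codes MDS, or of type (III), or of type (II). Type (II) can occur only if $d=t=2$.*

The condition $d\ge t$ is the natural limit. Any tuple with $d(P)\ge t-1$ attains (1) after taking its direct sum with enough tuples of repetition codes of length $t-1$.

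Now let $L/K$ be a finite separable extension of degree $n$. Let $S,T\subseteq L$ be nonzero $K$-subspaces, and let $ST$ be the span of their products. Call $ST$ *aperiodic* if its stabiliser $\{z\in L:zST\subseteq ST\}$ is $K$. Call $(S,T)$ *critical in $L/K$* if, in addition, $\dim ST=\dim S+\dim T-1$.

**Theorem C.** *Suppose $ST$ is aperiodic. Then $(S,T)$ is critical if and only if, after possibly exchanging $S$ and $T$, one of the following holds.*

* **(a)** *$\dim S=1$.*
* **(b)** *$\dim S+\dim T=n$ and $ST\ne L$.*
* **(c)** *There are a smooth conic over $K$, a closed point $Q$ on it with residue field $L$, and divisors $D_1,D_2$ of positive degree avoiding $Q$, with $\deg D_1+\deg D_2\le n-2$, such that for some $g,h\in L^\times$*
$$S=g\,\{f(Q):f\in\mathcal L(D_1)\},\qquad T=h\,\{f(Q):f\in\mathcal L(D_2)\}.$$
* **(d)** *There are a field $K\subsetneq M\subsetneq L$, a critical pair $(S',T')$ in $M/K$, $M$-subspaces $U,W\subseteq L$, and nonzero $M$-linear forms $\varphi:U\to M$ and $\psi:W\to M$, such that*
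$$S=\varphi^{-1}(S'),\qquad T=\psi^{-1}(T'),$$
*and one of the following holds:*
  * **(d1)** *$\dim_MU=1$;*
  * **(d2)** *$\dim_MU+\dim_MW=[L:M]+1$, and some $M$-linear $\tau:L\to M$ satisfies $\tau(uw)=\varphi(u)\psi(w)$ on $U\times W$;*
  * **(d3)** *$L=M(\alpha)$, $U=g\langle1,\alpha,\dots,\alpha^a\rangle_M$ and $W=h\langle1,\alpha,\dots,\alpha^b\rangle_M$, with $g,h\in L^\times$ and $a+b<[L:M]$, and $\varphi,\psi$ are the coefficients of $g\alpha^a$ and $h\alpha^b$.*

Aperiodicity is no real restriction. Suppose $\dim ST<\dim S+\dim T$ and the stabiliser is the field $H$. Then $\dim_HST<\dim_HHS+\dim_HHT$, so $(HS,HT)$ is critical in $L/H$ by [HLX].

If $K$ is finite, the conic in (c) is $\mathbb P^1$. The same holds if $n$ is odd, since the conic then has a divisor of odd degree. In these cases (c) says that $S$ and $T$ have bases in geometric progression with a common ratio. In particular, the Vosper theorem of [BSZ] holds for separable extensions of prime degree over *every* field.

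**Method.** We view coordinates as product tensors and use ear decompositions, as Lovitz and Petrov do to prove (2). The new point is that, in the equality case, every ear is attached at a product tensor. This tensor need not be one of the given coordinates, so we run the induction on the set of *all* product tensors in the span. The trees that result resemble the linearly joined sequences of [EGHP].

## 2. Configurations of product tensors

Let $V_1,\dots,V_t$ be finite-dimensional $K$-spaces. Let $\Sigma\subseteq\mathbb P(V_1\otimes\dots\otimes V_t)$ be the set of points represented by product tensors $x=x_1\otimes\dots\otimes x_t$. We use the same letter for a point and a representative.

A *configuration* is a nonempty family $A$ of points of $\Sigma$, possibly infinite and possibly with repetitions. Let $\langle A\rangle$ be its linear span, and let $\langle A\rangle_i\subseteq V_i$ be the span of its $i$-th factors. Put
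$$r(A)=\dim\langle A\rangle-1,\qquad r_i(A)=\dim\langle A\rangle_i-1,\qquad\delta(A)=r(A)-\sum_ir_i(A).$$

We use the following terms.

* The factor $i$ is *active* if $r_i(A)>0$.
* The *closure* of $A$ is the set $\operatorname{cl}A=\Sigma\cap\mathbb P\langle A\rangle$. A set is *closed* if it equals its closure.
* $A$ is *connected* if it has no partition into two nonempty parts whose spans meet in $0$. It is *critical* if it is connected and $\delta(A)=0$.
* A *circuit* is a minimal dependent family.
* An *arc* is a configuration with $r\ge1$ and at least $r+2$ members, any $r+1$ of which are independent.

A connected configuration with more than one member is dependent, so it has at least $r+2$ members. We also use three simple facts.

**(F1)** We have $\langle A\rangle\subseteq\bigotimes_i\langle A\rangle_i$. Hence $\langle A\rangle\cap\langle B\rangle\subseteq\bigotimes_i(\langle A\rangle_i\cap\langle B\rangle_i)$.

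**(F2)** Deleting tensor factors preserves connectedness. This follows from (F1), with the retained factors grouped into one.

**(F3)** Adding points of $\operatorname{cl}A$ to $A$ preserves $r$, every $r_i$, and connectedness. Circuits are connected, and hence so are arcs.

**Dictionary.** Choose generator matrices for $C_1,\dots,C_t$, and attach to $e\in E$ the tensor product of their $e$-th columns. This makes $E$ a configuration, with
$$\dim\langle A\rangle_i=\dim C_i|_A,\qquad\dim\langle A\rangle=\dim P|_A.$$
Conversely, a finite configuration defines a tuple, up to scalings $C_i\mapsto g_iC_i$. The configuration is connected exactly when $P$ is indecomposable, so the two notions of criticality agree.

A finite connected configuration with at most one active factor has type (I), by (F2).

A critical circuit with exactly two active factors $a,b$ has type (II). Indeed, its linear relation gives $gC_a\perp C_b$ for some $g\in(K^\times)^E$. Moreover $k_a+k_b=r+2=n$, and $C_a$ is indecomposable by (F2).

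### Joins and ears

Say that $A$ and $B$ are **joined at** $p\in\Sigma$ if
$$p\in\langle A\rangle\cap\langle B\rangle\quad\text{and}\quad\langle A\rangle_i\cap\langle B\rangle_i=Kp_i\ \text{ for all }i.$$
Then $\langle A\rangle\cap\langle B\rangle=Kp$ by (F1), and $r$, $r_i$ and $\delta$ are additive on $A\cup B$. Also by (F1), $A$ and $B$ are joined as soon as $\langle A\rangle\cap\langle B\rangle\ne0$ and every $\langle A\rangle_i\cap\langle B\rangle_i$ has dimension at most $1$.

An **ear** of $A$ is an independent set $Z\subseteq\Sigma$, with $|Z|\ge2$, whose image modulo $\langle A\rangle$ is a circuit. We scale its members so that the line $\langle A\rangle\cap\langle Z\rangle$ is spanned by $\sum_{z\in Z}z$.

**Lemma 1.** *Let $A\subseteq E$ be connected configurations.*

1. *Adding an ear to $A$ preserves connectedness. By successively adding ears contained in $E$, one reaches a configuration that spans $\langle E\rangle$.*
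2. *$0\le\delta(A)\le\delta(E)$. In particular, (2) holds.*
3. *If $Z$ is an ear of $A$ and $\delta(A\cup Z)=0$, then $A$ and $Z$ are joined.*
4. *If $E$ is critical and $t\ge2$, it remains critical when one tensor factor is deleted.*

*Proof.* Suppose a partition disconnects $A\cup Z$. Then $A$ lies on one side, so the other side is a nonempty $Z'\subseteq Z$. But $\sum_{z\in Z'}z$ is a nonzero vector in the spans of both sides, a contradiction.

If $\langle A\rangle\ne\langle E\rangle$, let $B$ consist of the members of $E$ outside $\langle A\rangle$. Connectedness gives $\langle A\rangle\cap\langle B\rangle\ne0$. A minimal $Z\subseteq B$ with $\langle A\rangle\cap\langle Z\rangle\ne0$ is an ear. This proves 1.

The other assertions are trivial for $t=1$. Let $t=2$, and let $Z$ be an ear of $A$. Put
$$w_i=\dim(\langle A\rangle_i\cap\langle Z\rangle_i),\qquad\Delta_i=r_i(A\cup Z)-r_i(A).$$
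Then $w_i\ge1$ by (F1), and $\dim\langle Z\rangle_i=\Delta_i+w_i$.

Reducing the first factor modulo $\langle A\rangle_1$ gives $\sum_z\bar z_1\otimes z_2=0$. So the matrix with columns $\bar z_1$ and the matrix with columns $z_2$ have orthogonal row spaces in $K^Z$. Therefore $\Delta_1+\Delta_2+w_2\le|Z|$, and the same holds with $w_1$. Since $r$ increases by $|Z|-1$,
$$\delta(A\cup Z)-\delta(A)\ge\max(w_1,w_2)-1\ge0.$$
By part 1 and (F3), $\delta$ is monotone on connected configurations. A single point has $\delta=0$, so 2 and 3 follow. Part 4 is (F2).

For $t>2$, fix $i$ and write $\delta=\delta'+\delta''$. Here $\delta'$ is computed for the two factors $V_i$ and $\bigotimes_{j\ne i}V_j$, and $\delta''$ is computed after deleting the factor $i$. By induction and (F2), both are nonnegative and monotone on connected configurations. This gives 2 and 4.

In 3 we get $\delta'(A\cup Z)=0$, so $\dim(\langle A\rangle_i\cap\langle Z\rangle_i)=1$ by the case $t=2$. This holds for every $i$, so $A$ and $Z$ are joined. ∎

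A **cut** of a finite connected configuration $E$ is a partition $E=A\sqcup B$ with $|A|,|B|\ge2$ such that $A$ and $B$ are joined.

**Lemma 2.**

1. *Let $A,B$ be configurations with $A\sqcup B$ connected and $\langle A\rangle\cap\langle B\rangle\subseteq Kp$, where $p\in\Sigma$. Then $B\sqcup\{p\}$ is connected.*
2. *Suppose a finite critical $E$ has a cut $(A,B)$ joined at $p$. Then $A\sqcup\{p\}$ and $B\sqcup\{p\}$ are critical, and the tuple of $E$ is the amalgam of their tuples.*
3. *Amalgams of critical tuples are critical, and elementary tuples are critical.*

*Proof.* 1. Suppose $B_1$ and $B_2\sqcup\{p\}$ disconnect $B\sqcup\{p\}$. Let $b_1=b_2+a$ with $b_j\in\langle B_j\rangle$ and $a\in\langle A\rangle$. Then $a\in Kp$, so $b_1=0$. Thus $B_1$ and $B_2\sqcup A$ disconnect $A\sqcup B$, a contradiction.

2. Both configurations are connected by part 1. Their values of $\delta$ are nonnegative and sum to $0$, so both are critical. A linear form on $\langle A\rangle_i+\langle B\rangle_i$ is a pair of forms on the summands that agree at $p_i$. This is the definition of the amalgam.

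3. Take the configurations $A\sqcup\{p'\}$ and $B\sqcup\{p''\}$ of two critical tuples, and embed both using $V_i=(V_i'\oplus V_i'')/K(p_i',-p_i'')$. Then $p'$ and $p''$ become one point $p$, and $A\sqcup B$ is the configuration of the amalgam. Connectedness gives $p\in\langle A\rangle\cap\langle B\rangle$. Hence $A$ and $B$ are joined at $p$, and $\delta(A\sqcup B)=0$.

Suppose $A\sqcup B=E_1\sqcup E_2$ with $\langle E_1\rangle\cap\langle E_2\rangle=0$. Write $p=a_1+a_2=b_1+b_2$ with $a_j\in\langle A\cap E_j\rangle$ and $b_j\in\langle B\cap E_j\rangle$. Then $a_j=b_j\in Kp$, so we may assume $p\in\langle E_1\rangle$. Connectedness of $A\sqcup\{p\}$ and $B\sqcup\{p\}$ now forces $E_2=\emptyset$. So the amalgam is critical.

Type (I) is clearly critical. In type (III), $P$ is MDS of dimension $\sum k_i-t+1<n$, hence indecomposable.

In type (II), we have $(C_aC_a^\perp)^\perp=\{z:zC_a\subseteq C_a\}$. If $z$ lies in this algebra, so do the indicator vectors of its level sets, since they are polynomials in $z$. As $C_a$ is indecomposable, $z$ is constant. Thus $P$ is a scaling of $(1,\dots,1)^\perp$, which is indecomposable of dimension $n-1=k_a+k_b-1$. ∎

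## 3. Rational normal curves

Choose independent vectors $b_{i0},\dots,b_{im_i}\in V_i$ for each $i$, and put $\nu_i(\xi,\eta)=\sum_j\xi^{m_i-j}\eta^jb_{ij}$. Suppose at least two of the $m_i$ are positive and $|\mathbb P^1(K)|\ge m+2$, where $m=\sum m_i$. We then call
$$\Gamma=\{\nu_1(u)\otimes\dots\otimes\nu_t(u):u\in\mathbb P^1(K)\}$$
a **rational normal curve**. By the Vandermonde determinant, it is a critical arc with $r=m$ and $r_i=m_i$. Its finite subsets with at least $m+2$ points are the configurations of type (III).

We use the following observation twice. For $(\xi,\eta)\ne(0,0)$,
$$\xi c_{j+1}=\eta c_j\quad(0\le j<l)\qquad\Longleftrightarrow\qquad(c_j)_{j=0}^l\in K\cdot(\xi^{l-j}\eta^j)_{j=0}^l.\tag{3}$$

Part 2 of the next lemma is a form of Castelnuovo's lemma. For two codes over a finite field it is essentially the Vosper theorem of [MZ], from which we borrow the use of the two-dimensional code $P^\perp$.

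**Lemma 3.**

1. *A rational normal curve is closed.*
2. *If a critical arc has at least two active factors and at least $r+3$ points, its closure is a rational normal curve.*

*Proof.* 1. For a tensor in $\langle\Gamma\rangle$, the coefficient of $b_{1j_1}\otimes\dots\otimes b_{tj_t}$ depends only on $\sum j_i$. Let $x\in\operatorname{cl}\Gamma$, and let $v,w$ be the coordinate vectors of $x_i,x_{i'}$ for distinct active $i,i'$. Fixing a nonzero coordinate in each other factor gives $v_{j+1}w_l=v_jw_{l+1}$ for all $j,l$.

Choose $l$ with $(w_l,w_{l+1})\ne(0,0)$. By (3), $x_i$ is proportional to $\nu_i(w_l,w_{l+1})$. So each active $x_i$ is proportional to some $\nu_i(u_i)$. Then $(w_l:w_{l+1})=u_{i'}$, so $u_i=u_{i'}$. Hence $x\in\Gamma$.

2. Take $n=r+3$ points of the arc. They form a critical arc with the same span. For their tuple, $P$ is MDS of codimension $2$. So $P^\perp$ has a basis $\xi,\eta$ for which the pairs $(\xi_e,\eta_e)$ are nonzero and pairwise non-proportional. Use these as evaluation points.

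Fix $i$, put $k=k_i$, and let $R=\prod_{j\ne i}C_j$. Lemma 1(4) gives $\dim R=n-k-1$. Thus $\xi C_i$ and $\eta C_i$ lie in the $(k+1)$-dimensional space $R^\perp$. The linear map
$$C_i^{\oplus k}\to(R^\perp)^{\oplus(k-1)},\qquad(c_0,\dots,c_{k-1})\mapsto(\xi c_{j+1}-\eta c_j)_{0\le j<k-1}$$
has a nonzero kernel, because $k^2>k^2-1$. Applying (3) in each coordinate gives a nonzero $g\in K^n$ with $g\,\mathrm{RS}_k\subseteq C_i$.

If $g$ had weight at most $k$, then $g\,\mathrm{RS}_k$ would contain a word of weight $1$. This is impossible, as $C_i$ is indecomposable by (F2). So $g$ has weight greater than $k$, and $\dim g\,\mathrm{RS}_k=k$. Therefore $C_i=g\,\mathrm{RS}_k$, and $g$ has no zero entry.

The $n$ points thus lie on a rational normal curve with the same span. By part 1, this curve is their closure. ∎

## 4. The structure theorem

For $p\in\Sigma$, put $\Lambda_i(p)=p_1\otimes\dots\otimes V_i\otimes\dots\otimes p_t$, with $V_i$ in position $i$. A **block** is one of the following sets:

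* a *linear block of direction $i$*, meaning a projective subspace of positive dimension of some $\mathbb P\Lambda_i(p)$;
* a closed critical circuit with exactly two active factors;
* a rational normal curve.

All blocks are closed and critical. The nonlinear ones are arcs with $r\ge2$. We record one consequence.

**(E)** *A finite connected subset of a block is elementary.*

This is clear for a single point or a subset of a linear block. Otherwise the subset contains a circuit, which spans the block because the block is an arc. So it has type (II) or (III).

A **tree of blocks** is a finite nonempty set $\mathcal N$ of blocks, with union $X$, such that the bipartite incidence graph between $X$ and $\mathcal N$ is connected and
$$r_i(X)=\sum_{N\in\mathcal N}r_i(N)\qquad\text{for all }i.\tag{4}$$
It is **reduced** if distinct linear blocks of the same direction are disjoint.

If two configurations share a point, each $r_i$ is subadditive on their union. Equality holds for all $i$ exactly when they are joined at that point. Order $\mathcal N$ so that each block meets the union of its predecessors. By (4), each block is joined to that union, so the incidence graph is a tree. The same subadditivity gives:

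**(T)** *Delete a point $p$ from the incidence graph, and divide the components into two nonempty classes. The unions $X',X''$ of the blocks in the two classes are joined at $p$.*

**Theorem D.** *The closure of a critical configuration with $r\ge1$ is the union of a unique reduced tree of blocks.*

The proof uses three lemmas.

**Lemma 4.** *Let a closed set $X$ be the union of a reduced tree. Its linear blocks are the sets $X\cap\mathbb P\Lambda_i(p)$, for $p\in X$, that have more than one point. Its nonlinear blocks are the closed arcs in $X$ with at least two active factors. In particular, the tree is unique.*

*Proof.* We first show that every closed arc $Y\subseteq X$ lies in a block. Suppose not. Since the incidence graph has no cycle, some two points $y',y''\in Y$ share no block. The path between them then passes through another point $p$. By (T), $X=X'\cup X''$ with $X',X''$ joined at $p$, $y'\in X'\setminus\{p\}$ and $y''\in X''\setminus\{p\}$.

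As $Y$ is connected, $\langle Y\cap X'\rangle\cap\langle Y\setminus X'\rangle$ is nonzero, so it equals $Kp$. As $Y$ is closed, $p\in Y$. Since $Y$ is an arc, some circuit of $Y$ contains $p,y',y''$. In its linear relation, the sum of the terms from $X'\setminus\{p\}$ lies in $\langle X'\rangle\cap\langle X''\rangle=Kp$. This gives a nontrivial relation omitting $y''$, a contradiction.

Now let $p\in X$ and $q\in X\cap\mathbb P\Lambda_i(p)$ with $q\ne p$. The line $pq$ is a closed arc in $X$, so it lies in a block. Nonlinear blocks have no three collinear points, so this block is linear of direction $i$. At most one such block passes through $p$. This proves the first assertion.

A closed arc in $X$ with at least two active factors lies in a nonlinear block. It contains a circuit, so it spans that block. Being closed, it equals the block. ∎

**Lemma 5.** *Let $A$ and $B$ be joined at $p$. If $\operatorname{cl}A$ and $\operatorname{cl}B$ are unions of reduced trees, so is $\operatorname{cl}(A\cup B)$.*

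*Proof.* Let $x\in\operatorname{cl}(A\cup B)$ lie in neither $\operatorname{cl}A$ nor $\operatorname{cl}B$. Write $x=a+b$ with $a\in\langle A\rangle$ and $b\in\langle B\rangle$. Then $a,b\notin Kp$. We claim that $a,b\in\Lambda_i(p)$ for some $i$. Put
$$I=\{i:x_i\notin\langle A\rangle_i\},\qquad J=\{j:x_j\notin\langle B\rangle_j\}.$$
If $I$ were empty, then $b=x-a$ would lie in $\bigotimes\langle A\rangle_i\cap\bigotimes\langle B\rangle_i=Kp$. So $I\ne\emptyset$, and likewise $J\ne\emptyset$.

Suppose $i\in I$ and $j\in J$ are distinct. Reduce the $i$-th factor modulo $\langle A\rangle_i$ and the $j$-th modulo $\langle B\rangle_j$. This kills $a$ and $b$ but not $x$, which is impossible. Hence $I=J=\{i\}$ for some $i$, and $x\in\Lambda_i(p)$.

Since $x_i\in\langle A\rangle_i+\langle B\rangle_i$, we can write $x=a'+b'$ with
$$a'\in\Lambda_i(p)\cap\bigotimes_j\langle A\rangle_j,\qquad b'\in\Lambda_i(p)\cap\bigotimes_j\langle B\rangle_j.$$
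Then $a-a'=b'-b\in Kp$, which proves the claim. By Lemma 4, both trees have a linear block of direction $i$ through $p$, and $x$ lies in the span of these two blocks.

The two trees together form a tree of blocks, because their unions are joined at $p$. For each $i$ such that both have linear blocks $N',N''$ of direction $i$ through $p$, replace these by their projective span $N$. This preserves (4) and connectedness. By the claim, the new tree has union $\operatorname{cl}(A\cup B)$.

Lemma 4 gives $N\cap\operatorname{cl}A=N'$ and $N\cap\operatorname{cl}B=N''$. So $N$ meets no other linear block of direction $i$. Unmerged blocks from different sides can meet only at $p$. Hence the new tree is reduced. ∎

**Lemma 6.** *Let $E$ be a finite critical configuration whose closure $X$ is the union of a tree of blocks.*

1. *For $X',X'',p$ as in (T), the partition $(E\cap X',E\setminus X')$ is a cut joined at $p$.*
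2. *$E$ is elementary or has a cut.*

*Proof.* 1. We have $r(E)=r(X')+r(X'')$, and both terms are positive. So $E$ has members in $X'\setminus\{p\}$ and in $X''\setminus\{p\}$. By connectedness the spans of the two parts meet, necessarily in $Kp$. The span of each part contains $p$, and each part has a member different from $p$. So each has at least two members.

2. If $r(E)\le1$, then $E$ has type (I). Otherwise $|E|\ge4$. If two members are the same point, they form one side of a cut. If the tree has several blocks, part 1 gives a cut. In the remaining case, (E) applies. ∎

**Proof of Theorem D.** Uniqueness is Lemma 4. For existence, we use induction on $t$ and, for fixed $t$, on $r$. Let $X$ be the closure, which is critical by (F3). Inactive factors can be deleted, and for $t=1$ the set $X$ is a linear block. So assume that $t\ge2$ and all factors are active.

*Case 1: some circuit of $X$ does not span $\langle X\rangle$.* Add ears to this circuit until $\langle X\rangle$ is spanned. Let $Z$ be the last ear, and let $A$ be the connected configuration to which it is added. By Lemma 1(3), $A$ and $Z$ are joined at a point $p$.

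The set $B=Z\cup\{p\}$ is a circuit. The configurations $A$ and $B$ are joined at $p$, and both are critical by Lemma 1(2). The numbers $r(A)$ and $r(B)$ are positive and sum to $r(X)$. The induction hypothesis and Lemma 5 finish this case.

*Case 2: every circuit of $X$ spans $\langle X\rangle$.* Then $X$ is an arc. If $|X|\ge r+3$, it is a rational normal curve by Lemma 3. Otherwise it is a circuit with $n=r+2$ points, and for $t=2$ it is a block by definition.

Suppose then that $X$ is a circuit and $t\ge3$. Let $(C_1,\dots,C_t)$ be its tuple, and put $R=C_1\cdots C_{t-1}$. By Lemma 1(4), the tuple $(C_1,\dots,C_{t-1})$ is critical, so $\dim R=n-k_t$. The linear relation of $X$ therefore gives $R^\perp=gC_t$ for some $g\in(K^\times)^n$.

By induction and Lemma 6, $(C_1,\dots,C_{t-1})$ is elementary or has a cut.

Suppose it has a cut $(A,B)$. Then
$$\dim R|_A+\dim R|_B-\dim R=1.$$
This quantity is unchanged when $R$ is replaced by $R^\perp$, because $\dim R^\perp|_A=|A|-\dim R+\dim R|_B$. Hence $\dim(\langle A\rangle_t\cap\langle B\rangle_t)=1$ as well. So $(A,B)$ is a cut of $X$, joined at some $p\in\operatorname{cl}X=X$. But at most $n-2$ points of an $n$-point circuit span no further point of that circuit. Thus $p\in A$ and $p\in B$, a contradiction.

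So $(C_1,\dots,C_{t-1})$ is elementary. It is not of type (I), since it has at least two active factors. It is not of type (II), since $R$ has codimension $k_t\ge2$. Hence it has type (III).

It follows that $R$, and therefore $C_t=g^{-1}R^\perp$, are Reed–Solomon codes with the same evaluation points as $C_1,\dots,C_{t-1}$. Thus $X$ lies on a rational normal curve with the same span. Being closed, $X$ equals that curve. ∎

**Proof of Theorem A.** Sufficiency is Lemma 2(3). A critical tuple with $r=0$ has type (I). Any other critical tuple is elementary or has a cut, by Theorem D and Lemma 6. By Lemma 2(2), a cut expresses it as an amalgam of two critical tuples. Both are strictly shorter, so the recursion terminates. ∎

**Corollary (powers of one code).** *Let $t\ge2$. The power $C^t$ is indecomposable of dimension $t(\dim C-1)+1$ if and only if $C$ is an iterated amalgam of codes of the following kinds:*

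* *one-dimensional codes;*
* *Reed–Solomon codes whose dimension $k$ and length $\ell$ satisfy $\ell\ge t(k-1)+2$;*
* *when $t=2$, indecomposable codes $D$ with $D=gD^\perp$ for some $g$ with no zero entry.*

*Proof.* If all the $C_i$ are equal, we may take all the $p_i$ equal in Lemma 2(2). Each of the two pieces then again consists of equal codes. The list describes the elementary tuples of equal codes. ∎

This includes an explicit description of the extremal circuits studied in [LL].

## 5. Proof of Theorem B

Suppose $d(P)=d=n-\sum k_i+t$. Write $P=\bigoplus_{j=1}^hP|_{E_j}$ with indecomposable summands, and put $k_{ij}=\dim C_i|_{E_j}$. Each summand has distance at least $d$. The classical Singleton bound and (2) give
$$|E_j|\ \ge\ \dim P|_{E_j}+d-1\ \ge\ \sum_ik_{ij}+d-t.$$
Since $\sum_jk_{ij}\ge k_i$ and $d\ge t$, summing over $j$ gives
$$n\ \ge\ \sum_ik_i+h(d-t)\ \ge\ \sum_ik_i+d-t\ =\ n.$$
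So equality holds throughout. This proves conditions 1 and 2, and shows that $h=1$ if $d>t$. It also shows that the tuple on each $E_j$ is critical, with an MDS product of codimension $d-1$.

If at most one factor is active on $E_j$, the tuple has type (I) and its codes are MDS. Suppose at least two are active. If $d=2$, then $t=2$ and $E_j$ is a critical circuit, so it has type (II). If $d\ge3$, then $E_j$ is a critical arc with $r+d\ge r+3$ points, so it has type (III) by Lemma 3.

Conversely, under conditions 1–3, each $P|_{E_j}$ is MDS of dimension $\sum_ik_{ij}-t+1=|E_j|-d+1$, and $P$ is their direct sum. So $d(P)=d$. Summing condition 2 gives $n=\sum k_i+h(d-t)=\sum k_i+d-t$. ∎

## 6. Proof of Theorem C

Let $\Omega\supseteq L$ be a separable closure of $K$, and let $G=\operatorname{Gal}(\Omega/K)$. Let $E$ be the set of $K$-embeddings $L\to\Omega$, with $\iota\in E$ the inclusion. Below, $\operatorname{Hom}$ denotes linear maps.

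Under $L\otimes_K\Omega\cong\Omega^E$, the spaces $S$ and $T$ become full-support codes over $\Omega$. Their configuration consists of the points
$$x_\sigma=\sigma|_S\otimes\sigma|_T\quad(\sigma\in E),\qquad V_1=\operatorname{Hom}_K(S,\Omega),\quad V_2=\operatorname{Hom}_K(T,\Omega).$$
The group $G$ acts semilinearly by composition, and it permutes the $x_\sigma$ transitively.

Stabilisers are defined by linear equations, so they commute with extension of scalars. A code has only constant vectors in its stabiliser exactly when it is indecomposable, as in the proof of Lemma 2(3). So $ST$ is aperiodic exactly when $E$ is connected, and $(S,T)$ is critical exactly when $E$ is critical.

### Sufficiency

By (2), it suffices to show $\dim ST\le\dim S+\dim T-1$. This is clear in (a) and (b). In (c) it follows from Riemann–Roch, since evaluation at $Q$ is injective on $\mathcal L(D)$ when $\deg D<n$.

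In (d), put $\mu=[M:K]$. In each subcase $\dim_MUW\le\dim_MU+\dim_MW-1$. Also, some $M$-linear $\tau:UW\to M$ satisfies $\tau(uw)=\varphi(u)\psi(w)$. In (d1), take $\tau(gw)=\psi(w)$, where $\varphi(g)=1$. In (d3), take the coefficient of $gh\alpha^{a+b}$. Then $ST\subseteq\tau^{-1}(S'T')$, so
$$\dim ST\le\mu(\dim_MU+\dim_MW-2)+\dim S'+\dim T'-1=\dim S+\dim T-1.$$

### Necessity

Let $(S,T)$ be critical with $\dim S,\dim T\ge2$. By uniqueness in Theorem D, $G$ permutes the blocks of $X=\operatorname{cl}E$.

**Step 1: one block.** Suppose the $x_\sigma$ are distinct and $X$ is a single block. This block is nonlinear. If it is a circuit, then $E=X$ and (b) holds.

Otherwise $X$ is the set of $\Omega$-points of a curve isomorphic to $\mathbb P^1$ in $\mathbb P(V_1)\times\mathbb P(V_2)$. These points are Zariski dense in the curve and form a $G$-stable set. So the curve descends to a smooth genus-zero curve over $K$, that is, a conic.

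The two projections define line bundles on this conic. The natural maps from $S$ and $T$ to their spaces of sections are isomorphisms, because they are so over $\Omega$.

The point $x_\iota$ is defined over $L$ and has $n$ distinct conjugates. It therefore gives a closed point $Q$ with residue field $L$. By the definition of $x_\iota$, the inclusions $S,T\subseteq L$ are evaluation at $Q$ in suitable trivialisations. Represent the line bundles by divisors avoiding $Q$. Their degrees sum to $r(E)\le n-2$, so (c) holds.

**Step 2: an intermediate field.** In the remaining cases we find a set $A\subseteq E$ containing $\iota$ with three properties:

* its $G$-translates partition $E$;
* $(A,E\setminus A)$ is a cut, joined at a point $p$;
* $A\sqcup\{p\}$ is elementary.

If the $x_\sigma$ are not distinct, take $A=\{\sigma:x_\sigma=x_\iota\text{ as points}\}$ and $p=x_\iota$. By transitivity, all classes of equal points have the same size, which is at least $2$. There is more than one class, since $r(E)\ge2$.

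Otherwise the points are distinct and the tree has several blocks. Call a point a *joint* if it lies in more than one block. The blocks and joints form a finite tree, so some block is a *leaf*, meaning that it contains exactly one joint. By Lemma 6(1), $E$ contains a non-joint point of this leaf. By transitivity, every point of $E$ is a non-joint point of a leaf. Let $N$ be the leaf containing $x_\iota$, let $p$ be its joint, and take $A=E\cap N$. The three properties follow from Lemma 6(1), Lemma 2(2) and (E).

The stabiliser of $A$ contains $\operatorname{Gal}(\Omega/L)$ and is transitive on $A$. So it equals $\operatorname{Gal}(\Omega/M)$ for an intermediate field $M$, and $A$ is the set of $M$-embeddings of $L$. Since $2\le|A|<n$, we have $K\subsetneq M\subsetneq L$.

Put $U=MS$ and $W=MT$. The members of $A$ form a basis of $\operatorname{Hom}_M(L,\Omega)$. Restriction to $S$ and $T$ therefore identifies
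$$\langle A\rangle_1=\operatorname{Hom}_M(U,\Omega),\qquad\langle A\rangle_2=\operatorname{Hom}_M(W,\Omega).$$
The lines $\Omega p_i=\langle A\rangle_i\cap\langle E\setminus A\rangle_i$ are stable under $\operatorname{Gal}(\Omega/M)$. Hence they are spanned by nonzero $M$-linear forms $\varphi:U\to M$ and $\psi:W\to M$. Put $S'=\varphi(S)$ and $T'=\psi(T)$.

**Step 3: $S=\varphi^{-1}(S')$ and $T=\psi^{-1}(T')$.** Let $u\in\ker\varphi$. Evaluation at $u$ is a linear form on $\langle A\rangle_1$ that kills $\langle A\rangle_1\cap\langle E\setminus A\rangle_1$. It therefore extends by zero on $\langle E\setminus A\rangle_1$. So the code $S\otimes\Omega$ contains the word equal to $\sigma(u)$ for $\sigma\in A$ and to $0$ elsewhere.

Conjugating this linear form by $\gamma\in G$ gives the same statement with $\gamma A$ in place of $A$. Summing over the distinct translates gives $u\otimes1\in S\otimes\Omega$, so $u\in S$. Thus $\ker\varphi\subseteq S$, and $S=\varphi^{-1}(S')$. The same argument applies to $T$.

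**Step 4: $(S',T')$ is critical in $M/K$.** Composition with the surjections $\varphi:S\to S'$ and $\psi:T\to T'$ identifies the configuration of $(S',T')$ with the family of points $\gamma p$, one for each translate $\gamma A$.

Starting from $E$, replace the parts $\gamma A$ by the points $\gamma p$, one at a time. Each new point lies in the span of the part it replaces. So when $\gamma A$ is replaced, the other members lie in $\langle E\setminus\gamma A\rangle$. By Lemma 2(1), each replacement preserves connectedness. The final configuration is connected and lies in $\operatorname{cl}E$. It is critical by (F3) and Lemma 1(2).

**Step 5: the three subcases.** If $A\sqcup\{p\}$ has type (I), then (d1) holds, after possibly exchanging $S$ and $T$.

If it has type (II), then $\dim_MU+\dim_MW=|A|+1=[L:M]+1$. Since $p\in\langle A\rangle$, there are $c_\sigma\in\Omega$ with
$$\varphi(u)\psi(w)=\sum_{\sigma\in A}c_\sigma\,\sigma(uw)\qquad(u\in U,\ w\in W).$$
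The map $\sum c_\sigma\sigma$ is $M$-linear and takes values in $M$ on $UW$. Here $UW=L$, since $\dim_MUW=\dim\langle A\rangle=|A|$. This gives (d2).

If it has type (III), apply the descent of Step 1 to $(U,W)$ over $M$. The resulting conic has the $M$-rational point $p$, so we may identify it with $\mathbb P^1_M$ with $p=\infty$. Let $\alpha$ be the coordinate of $x_\iota$, so that $L=M(\alpha)$. Take the divisors $a\infty$ and $b\infty$, where
$$a+b=r(A)\le|A|-1<[L:M].$$
Then $U$ and $W$ have the form stated in (d3). The kernels of $\varphi$ and $\psi$ consist of the sections vanishing at $\infty$. So $\varphi$ and $\psi$ are the leading coefficients, after rescaling $g$ and $h$ by elements of $M^\times$. This gives (d3) and completes the proof. ∎

## References

[B] E. Ballico, *Linear dependent subsets of Segre varieties*, arXiv:2002.05367.

[BSZ] C. Bachoc, O. Serra, G. Zémor, *An analogue of Vosper's theorem for extension fields*, Math. Proc. Cambridge Philos. Soc. 163 (2017), 423–452.

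[EGHP] D. Eisenbud, M. Green, K. Hulek, S. Popescu, *Small schemes and varieties of minimal degree*, Amer. J. Math. 128 (2006).

[HLX] X.-D. Hou, K. H. Leung, Q. Xiang, *A generalization of an addition theorem of Kneser*, J. Number Theory 97 (2002).

[K] J. H. B. Kemperman, *On small sumsets in an abelian group*, Acta Math. 103 (1960).

[LL] H. Li, X. Liu, *Sharp bounds for minimal dependencies of linear-form powers*, arXiv:2606.24349.

[LP] B. Lovitz, F. Petrov, *A generalization of Kruskal's theorem on tensor decomposition*, arXiv:2103.15633.

[LY] Y. Li, P. Yuan, *Quadratic hulls of MDS arcs and the Ball–Pepe projection conjecture*, arXiv:2612.14978.

[MZ] D. Mirandola, G. Zémor, *Critical pairs for the Product Singleton Bound*, IEEE Trans. Inform. Theory 61 (2015); arXiv:1501.06419.

[NPSZ] V. Napolitano, O. Polverino, P. Santonastaso, F. Zullo, *Classifications and constructions of minimum size linear sets*, arXiv:2201.02003.

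[R] H. Randriambololona, *An upper bound of Singleton type for componentwise products of linear codes*, IEEE Trans. Inform. Theory 59 (2013); arXiv:1305.4840.
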